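\documentclass[number, sort&compress]{elsarticle}

\usepackage{mathptmx}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Optimal and uniformly polynomial Bernoulli factories for polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ coins whose unknown vector of parameters $x$ lies in a known affine slice $P$ of the unit cube, a combinatorial Bernoulli factory outputs a random vertex of $P$ with mean exactly $x$. It is shown that, for every slice, it suffices to flip each coin until it has shown both faces. At distance $\epsilon$ from the boundary of the cube this takes at most $n/\epsilon+n$ flips on average, and a sequential Cram\'er-Rao bound shows that some slices require $n(1-\epsilon)/(2\epsilon)$. If the vertices of $P$ are binary, the dependence on $\epsilon$ can be removed: a factory is given whose average number of flips is polynomial in $n$, uniformly on the closed polytope. The uniform bound is $O(r^3\log r)$ for perfect matchings of the complete bipartite graph with $r+r$ nodes, and $O(n\log n)$ for subsets of fixed size.
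\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{part: intro}

Consider $n$ coins, where each flip of coin $i$ independently gives $1$ (heads) with probability $x_i$ and $0$ otherwise. The vector $x=(x_1,\ldots,x_n)$ is unknown, but it belongs to a known polytope $P\subseteq[0,1]^n$. A \emph{combinatorial Bernoulli factory} for $P$, valid on a set $S\subseteq P$, is an algorithm that flips the coins in an adaptively chosen order and, for every $x\in S$, stops almost surely and outputs a vertex $V$ of $P$ with
\begin{equation}
\label{eq: unbiased}
\E[V]=x.
\end{equation}
The number of flips of coin $i$ is denoted by $N_i$, and their sum by $N$. The cost of the factory is $\E[N]$; auxiliary randomness and computation are free. For example, if $P$ is the set of doubly stochastic matrices, the task is to draw a perfect matching that contains each edge with the probability given by the coin of that edge.

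An \emph{affine slice} is a polytope $P=K\cap[0,1]^n$, where $K$ is an affine subspace. After deleting the coordinates that are identically $0$ or $1$, it can be assumed that $P^\circ=K\cap(0,1)^n$ is not empty. The linear space parallel to $K$ is denoted by $L$, and its dimension by $d$.

Factories with one coin and a binary output were characterized by Keane and O'Brien \cite{Keane94}, and their cost has been studied by Nacu and Peres \cite{Nacu05}, Huber \cite{Huber16} and Mendo \cite{Mendo19}, among others. Dughmi, Hartline, Kleinberg and Niazadeh \cite{Dughmi21} introduced the \emph{Bernoulli race}, which is a factory for the simplex, as a tool in mechanism design. Niazadeh, Paes Leme and Schneider \cite{NPS23} posed the problem for general polytopes, and proved that those admitting a factory within the open cube are precisely the affine slices. Their constructions, including the explicit ones for matchings \cite{NPS23} and flows \cite{NPS24}, use rejection sampling with acceptance probabilities that can be exponentially small. Paes Leme and Schneider \cite{PLS23} showed that factories valid on the boundary also exist.

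These results raise the question of how many flips are needed. Paes Leme and Niazadeh \cite{PLN26} have recently obtained factories with polynomially many flips, using a linear factory and Carath\'eodory decompositions. Only part of that preprint was available when this paper was written, so its bound is not quoted here. The comparison rests instead on Section \ref{part: opt}: a bound that applies to all affine slices must deteriorate near the boundary, and it cannot improve on the one given below by more than a factor close to $2$.

This paper addresses two forms of the question. The first is the worst-case cost, over all slices, when $x\in[\epsilon,1-\epsilon]^n$. It is found to be $\Theta(n/\epsilon)$. The second is whether the slices of combinatorial interest, those with binary vertices, admit a polynomial bound that does not depend on $x$ at all. The answer is affirmative. To the author's knowledge both results are new.

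The approach is taken from \cite{Mendo19}, where the output of a factory is treated as an unbiased sequential estimator so that Wolfowitz's inequality \cite{Wolfowitz47} can be applied. Here that viewpoint gives the lower bounds and also, through sufficiency, the algorithm that matches them. The uniform bounds use a second feature of \cite{Mendo19}: a wait of order $1/p$ for a head is affordable if it is seldom carried out.

Section \ref{part: algo} describes the algorithm for general slices, and Section \ref{part: opt} gives the lower bounds. The uniform bound is presented in Section \ref{part: uniform}, and is sharpened for flow polytopes in Section \ref{part: flows}. Section \ref{part: concl} lists the remaining questions. All proofs are collected in Section \ref{part: proofs}.

Regarding notation, $\|\cdot\|$ is the maximum norm, $u^-=\max\{-u,0\}$, and the constants implied by $O(\cdot)$ are absolute. A \emph{$q$-coin} is a procedure that returns $1$ with probability $q$ and $0$ otherwise. Every call to a procedure uses new flips and new randomness. By Wald's identity, the average cost of an adaptively chosen number of calls is then the average number of calls times the average cost of one; this will be used without comment.

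\section{Simulation algorithm. Average number of flips}
\label{part: algo}

It is enough to generate a random point $Y\in P$ with mean $x$. Indeed, a fixed triangulation expresses $Y$ as a convex combination of vertices, and $V$ can be drawn according to the coefficients. A factory is thus a sequential version of a range-preserving unbiased estimator in the sense of Hoeffding \cite{Hoeffding84}.

Fix any point $a\in P^\circ$. For $\theta\in\R^n$, let $\chi(\theta)\in\{0,1\}^n$ indicate the negative entries of $\theta$, and define
\begin{equation}
\label{eq: h}
h(\theta)=\exp\Bigl(-\ip{a}{\theta}+\sum_{i=1}^n\min\{\theta_i,0\}\Bigr),
\qquad
\psi(\theta)=\frac{\int_{L^\perp}\chi(\theta+w)\,h(\theta+w)\,\mathrm dw}{\int_{L^\perp}h(\theta+w)\,\mathrm dw}.
\end{equation}
The integrals are finite because $h$ decays exponentially. If $L^\perp=\{0\}$, then $\psi=\chi$.

\begin{algorithm}
\label{algo: both faces}
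The inputs are $n$ coins with $x\in P^\circ$. The output is a vertex of $P$.
\begin{enumerate}
\item
Flip each coin $i$ until it has shown both faces. Let $X_i$ be the first result, and $N_i$ the number of flips.
\item
Let $|\Theta_i|$ be the sum of $N_i-1$ independent standard exponential variables. Take $\Theta_i$ negative if $X_i=1$, and positive otherwise.
\item
Set $Y=\psi(\Theta)$, and output a random vertex with mean $Y$.
\end{enumerate}
\end{algorithm}

The vector $X$ is an unbiased estimator of $x$ that lies in the cube, but not in $K$. The stopping rule makes $\Theta$ an exponential family whose \emph{natural} parameter is $-x$. The constraint $x\in K$ therefore defines a smaller exponential family, for which the projection of $\Theta$ on $L$ is a complete sufficient statistic. The point $Y$ is the conditional expectation of $X$ given that statistic, as in \cite{Blackwell47}. It lies in the cube because $X$ does, and completeness forces it to satisfy every linear equation that its mean always satisfies. Adding exponential variables to a geometric count is a device used by Huber \cite{Huber17} for estimating a single parameter.

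\begin{theorem}
\label{teo: both faces}
For every affine slice $P$, Algorithm \ref{algo: both faces} is a factory valid on $P^\circ$. The distribution of $N$ has an exponential tail, and
\begin{equation}
\label{eq: cost}
\E[N]=\sum_{i=1}^n\left(\frac{1}{x_i(1-x_i)}-1\right).
\end{equation}
In particular, $\E[N]\le n/\epsilon+n$ if $x\in[\epsilon,1-\epsilon]^n$.
\end{theorem}

The flips depend neither on $\epsilon$ nor on $P$, so they can be made before the polytope is specified.

\section{Optimality}
\label{part: opt}

The following inequality extends \cite[theorem 3]{Mendo19} to several adaptively chosen coins. No condition on the tail of $N$ is required.

\begin{theorem}
\label{teo: CR}
Consider a factory valid on a relatively open set $S\subseteq P^\circ$, and a point $x\in S$ at which $\E[N]<\infty$. For all $u\in L$ and $c\in\R^n$,
\begin{equation}
\label{eq: CR}
\ip{c}{u}^2\le\Var[\ip{c}{V}]\,\sum_{i=1}^n\frac{u_i^2\,\E[N_i]}{x_i(1-x_i)}.
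\end{equation}
\end{theorem}

The requirement $V\in P$ limits the variance of $V$, and \eqref{eq: CR} turns that limit into a lower bound on the cost.

\begin{corollary}
\label{corol: lower}
The following hold for any factory valid on a relative neighbourhood of the indicated point.
\begin{enumerate}
\item[(a)]
For every affine slice and every $x\in P^\circ$, $\E[N]\ge d^2/n$.
\item[(b)]
Let $n$ be even, $0<\epsilon\le1/4$, and let $K$ be given by $x_{2j-1}+x_{2j}=2\epsilon$ for all $j$. At $x=(\epsilon,\ldots,\epsilon)$, $\E[N]\ge n(1-\epsilon)/(2\epsilon)$.
\item[(c)]
Let $n=3$, $0<\sigma\le1/2$, and let $K$ be given by $x_1-x_2=\sigma(2x_3-1)$. At $x=(\sigma^2/4,\sigma^2/4,1/2)$, $\E[N]\ge1/\sigma$.
\end{enumerate}
\end{corollary}

By (b), the worst-case cost of Algorithm \ref{algo: both faces} is optimal within a factor that tends to $2$ as $\epsilon\to0$. The same is true among factories that are only required to be valid on $P\cap[\epsilon,1-\epsilon]^n$, as is seen by applying (b) with a slightly larger $\epsilon$. Part (c) shows that no bound in terms of $n$ alone holds for all slices, even if every coordinate ranges over the whole of $[0,1]$.

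\section{A bound that is uniform on the polytope}
\label{part: uniform}

In examples (b) and (c), some vertex is close to a facet of the cube without lying on it. Let $\sigma$ denote the smallest positive value of $v_i$ or $1-v_i$, over all vertices $v$ of $P$ and all $i$. The next theorem shows that a small $\sigma$ is the only obstacle to a uniform polynomial bound.

\begin{theorem}
\label{teo: uniform}
Every affine slice has a factory that is valid on all of $P$ and satisfies
\begin{equation}
\sup_{x\in P}\E[N]=O\bigl((n/\sigma)^{99}\bigr).
\end{equation}
In particular, if the vertices are binary then $\sigma=1$, and the bound is polynomial in $n$.
\end{theorem}

The exponent has not been optimized. Two auxiliary facts will be used, here and in Section \ref{part: flows}. The first allows the analysis to be restricted to $P^\circ$.

\begin{proposition}
\label{prop: boundary}
If a factory is valid on $P^\circ$ with $\E[N]\le b$ throughout, it is valid on $P$ with the same bound.
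\end{proposition}

\begin{proposition}
\label{prop: ratio}
Given an $f$-coin and a $g$-coin with $g>0$ and $f\le g/2$, an $f/g$-coin can be obtained with $O(1/g)$ calls on average.
\end{proposition}

To treat heads and tails alike, put $m=2n$ and replace $x$ by
\[
z=(x_1,\ldots,x_n,1-x_1,\ldots,1-x_n).
\]
A $z_i$-coin costs one flip. Let $\cV\subset\R^m$ be the set of vertices written in this way. Their entries belong to $\{0\}\cup[\sigma,1]$. Let $H$ be the linear span of $\cV$, let $C$ be the cone generated by $\cV$, and set $Q=m/\sigma$, so that $2\le m\le Q$.

For $u\in H$, the \emph{mass} $\mu(u)=u_i+u_{n+i}$ does not depend on $i$. If $u\in H$ is non-negative and non-zero, then $u/\mu(u)$ represents a point of $K\cap[0,1]^n=P$. Hence
\begin{equation}
\label{eq: cone}
C=H\cap[0,\infty)^m.
\end{equation}
To \emph{round} $u\in C$ with a bound $\Lambda\ge\mu(u)$ means to return, with probability $\mu(u)/\Lambda$, a random vertex with mean $u/\mu(u)$, and otherwise the vector $0$. The result has mean $u/\Lambda$.

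The main step is to find a bounded unbiased estimator of $z$ that consists of a term in $C$ and a small signed term.

\begin{proposition}
\label{prop: GB}
For $x\in P^\circ$, random vectors $G\in C$ and $B\in H$ can be generated, at respective average costs $O(Q^{70})$ and $O(Q^{90})$, such that $\|G\|\le16Q^3$, $\|B\|\le6Q^5$ and, for all $i$,
\begin{equation}
\label{eq: GB}
\E[G]+\E[B]=z,\qquad \E[|B_i|]\le\frac{z_i}{4Q},\qquad \Pr[B_i\neq0]\le Q^3z_i.
\end{equation}
\end{proposition}

Each of these vectors is a sum of $m$ terms. Term $j$ costs a polynomial multiple of $1/z_j$ flips, but it is only computed if a $z_j$-coin gives heads.

The negative entries of $B$ are then covered with vertices borrowed from $G$. Let $A$ be the result of rounding $G$ with $\Lambda=32Q^3$, and define
\begin{equation}
\label{eq: rho}
\pi_i=\Pr[A_i>0],\qquad \rho_i=\frac{Q\,\E[B_i^-]}{\Lambda\pi_i}.
\end{equation}
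It will be seen that Proposition \ref{prop: ratio} provides a $\rho_i$-coin.

\begin{algorithm}
\label{algo: uniform}
The inputs are $n$ coins with $x\in P$. The output is a vertex of $P$.
\begin{enumerate}
\item
\label{step: borrow}
Generate $B$. For each $i$ with $B_i<0$, generate copies of $A$ until one of them, $A^{(i)}$, has a positive $i$-th entry. Set $B'=B+\sigma^{-1}\sum_iB_i^-A^{(i)}$.
\item
\label{step: repay}
Generate a new copy of $A$ and a uniform index $i\in\{1,\ldots,m\}$. If $A_i>0$, call a $\rho_i$-coin. Set $A'=0$ if that coin is called and gives $1$, and $A'=A$ otherwise.
\item
Round $\Lambda A'+B'$ with the bound $22Q^6$. If the result is a vertex, output it. Otherwise return to step \ref{step: borrow}.
\end{enumerate}
\end{algorithm}

On average, step \ref{step: repay} removes exactly what step \ref{step: borrow} has added. This is the factory of Theorem \ref{teo: uniform}.

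It is known that exponential tails cannot in general be kept on the boundary \cite{NPS23}. The following quantitative version shows that the average in Theorem \ref{teo: uniform} cannot be replaced by any moment of order greater than $1$.

\begin{proposition}
\label{prop: tail}
Let $n=4$ and let $K$ be given by $\sum_ix_i=2$. If a factory is valid on $P$ with $\E[N]\le b$ throughout, $b\ge1$, then $\sup_{x\in P}\Pr[N>M]\ge1/(4bM)$ for every $M\in\mathbb N$.
\end{proposition}

\section{Flow polytopes}
\label{part: flows}

Consider a directed multigraph with $n$ edges and $\nu$ nodes, none of them isolated. A \emph{flow polytope} is the set of $x\in[0,1]^n$ with a prescribed integer net outflow at each node. Its vertices are the binary flows. For these polytopes a much smaller bound is possible.

Given a vertex $v$, the \emph{residual graph} is obtained by reversing the edges with $v_e=1$, and giving each edge the weight $f_e=|x_e-v_e|$. An $f_e$-coin costs one flip. The random walk with these weights can be simulated by a Bernoulli race: at each node, try uniformly chosen outgoing edges until the $f_e$-coin of one of them gives $1$, and follow that edge.

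\begin{algorithm}
\label{algo: flows}
The inputs are the coins and an integer $t$. The output is a vertex $v$.
\begin{enumerate}
\item
\label{step: start}
Flip all coins in rounds, until there is a vertex $v$ such that each coin $e$ has shown the value $v_e$ at least once.
\item
\label{step: cycle}
Do the following $t$ times. Choose an edge $e$ of the residual graph uniformly, and call its $f_e$-coin. If it gives $1$, run the walk from the head of $e$ until it reaches the tail of $e$. Erase its loops in order of appearance, and add $e$ to form a cycle $\gamma$. With probability $1/|\gamma|$, complement $v$ on the edges of $\gamma$.
\end{enumerate}
\end{algorithm}

Step \ref{step: cycle} samples the classical cycle decomposition of a Markov chain \cite{Kalpazidou06} by Wilson's method \cite{Propp98}. Arborescences also underlie the factories of \cite{NPS23, NPS24}. Each repetition multiplies the bias by exactly $1-1/n$. Since the remaining bias has a known form, it can be removed by a recursion on the residual, in the manner of \cite{Keane94}.

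\begin{theorem}
\label{teo: flows}
Every flow polytope has a factory that is valid on all of $P$ and satisfies $\sup_{x\in P}\E[N]=O(n\nu\log(2n))$.
\end{theorem}

Subsets of fixed size correspond to $n$ parallel edges between two nodes. Their cost is $O(n\log n)$, which is within a logarithmic factor of Corollary \ref{corol: lower}(a). For $r\times r$ doubly stochastic matrices the cost is $O(r^3\log r)$, and the lower bound is $(r-1)^4/r^2$.

\section{Conclusions and future work}
\label{part: concl}

The worst-case number of flips of a combinatorial Bernoulli factory at distance $\epsilon$ from the boundary has been determined within a constant factor. For slices with binary vertices, a polynomial number of flips has been shown to suffice uniformly on the closed polytope.

Several gaps remain. The factor $2$ between Theorem \ref{teo: both faces} and Corollary \ref{corol: lower}(b) has not been closed. The exponent in Theorem \ref{teo: uniform} is far from the lower bounds, and the factor $\nu\log(2n)$ in Theorem \ref{teo: flows} may be unnecessary. Lastly, only flips have been counted; no efficient way of evaluating \eqref{eq: h} is claimed.

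\section{Proofs}
\label{part: proofs}

\subsection{Proof of Theorem \ref{teo: both faces}}

The variable $N_i-1$ is geometric, with parameter $x_i$ if $X_i=0$ and $1-x_i$ if $X_i=1$. Thus $N$ has an exponential tail, and $\E[N_i]=1+(1-x_i)/x_i+x_i/(1-x_i)$, which gives \eqref{eq: cost}.

A sum of standard exponential variables, whose number is geometric with parameter $q$, is exponential with rate $q$. The density of $\Theta_i$ is therefore $x_i(1-x_i)e^{-x_i\theta_i}$ for $\theta_i>0$, and $x_i(1-x_i)e^{(1-x_i)\theta_i}$ for $\theta_i<0$. The joint density is
\begin{equation}
h(\theta)\,e^{-\ip{x-a}{\theta}}\prod_{i=1}^nx_i(1-x_i).
\end{equation}
Since $x-a\in L$, all factors other than $h$ are constant on each translate of $L^\perp$. Also, $X=\chi(\Theta)$. Hence, for every $x\in P^\circ$, $\psi(\Theta)$ is the conditional expectation of $X$ given the projection of $\Theta$ on $L$. It follows that $\E[Y]=x$.

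Clearly $\psi(\theta)\in[0,1]^n$. Let $w\in L^\perp$. On any line with direction $w$, the function $h$ is continuous and vanishes at infinity, and its derivative is $\ip{w}{\chi-a}\,h$ except at finitely many points. The integral of this derivative over the line is $0$. By Fubini's theorem, so is its integral over $\theta+L^\perp$. Thus $\ip{w}{\psi(\theta)-a}=0$ for all $w\in L^\perp$, which means that $\psi(\theta)\in K$.
\qed

\subsection{Proof of Theorem \ref{teo: CR}}

For small $t$, the point $x'=x+tu$ is in $S$. Let $p$ and $q$ be the distributions of $V$ under $x$ and $x'$. The log-likelihood ratio of a run is a sum of bounded terms, one for each flip. Wald's identity and the data processing inequality give, as in \cite[lemma 1]{Kaufmann16},
\begin{equation}
\label{eq: KL}
\sum_vp_v\log\frac{p_v}{q_v}\le\sum_i\E[N_i]\left(x_i\log\frac{x_i}{x'_i}+(1-x_i)\log\frac{1-x_i}{1-x'_i}\right)=\frac{t^2J}{2}+o(t^2),
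\end{equation}
where $J$ is the sum in \eqref{eq: CR}. By Taylor's formula, the left-hand side is at least $\sum_v(p_v-q_v)^2/(2\max\{p_v,q_v\})$. In particular, $q\to p$ as $t\to0$. Using \eqref{eq: unbiased} at both points and the Cauchy-Schwarz inequality,
\[
t^2\ip{c}{u}^2=\Bigl(\sum_v(q_v-p_v)\ip{c}{v-x}\Bigr)^2\le\bigl(t^2J+o(t^2)\bigr)\sum_v\max\{p_v,q_v\}\ip{c}{v-x}^2.
\]
Dividing by $t^2$ and letting $t\to0$ gives \eqref{eq: CR}.
\qed

\subsection{Proof of Corollary \ref{corol: lower}}

It can be assumed that $\E[N]<\infty$.

(a) Let $u^1,\ldots,u^d$ be a basis of $L$ that is orthonormal for the inner product with weights $1/(x_i(1-x_i))$. Apply \eqref{eq: CR} with $u=u^j$ and $c_i=u^j_i/(x_i(1-x_i))$, and write the result as $1\le s_jJ_j$, where $s_j$ is the variance. Since $V-x\in L$ and $V_i\in[0,1]$,
\[
\sum_js_j=\sum_i\frac{\Var[V_i]}{x_i(1-x_i)}\le n.
\]
Bessel's inequality gives $\sum_j(u_i^j)^2\le x_i(1-x_i)$, so $\sum_jJ_j\le\E[N]$. Hence $d\le\sum_j\sqrt{s_jJ_j}\le\sqrt{n\E[N]}$.

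(b) Here $V_1\in\{0,2\epsilon\}$, so $\Var[V_1]=\epsilon^2$. With $c=(1,0,\ldots,0)$ and $u=(1,-1,0,\ldots,0)$, \eqref{eq: CR} gives $\E[N_1+N_2]\ge(1-\epsilon)/\epsilon$. The same holds for each of the $n/2$ pairs.

(c) Take $c=(0,0,1)$ and $u=(\sigma,-\sigma,1)$. On $P$,
\[
(V_3-1/2)^2\le|V_3-1/2|/2\le(V_1+V_2)/(4\sigma),
\]
so $\Var[V_3]\le\sigma/8$. Each ratio $u_i^2/(x_i(1-x_i))$ is at most $8$, and thus $1\le\sigma\E[N]$.
\qed

\subsection{Proof of Proposition \ref{prop: boundary}}

Every finite sequence of results has positive probability on $P^\circ$, so the algorithm is well defined for all $x\in P$. For fixed $M$, the probabilities $\Pr[N>M]$ and $\Pr[N\le M,\,V=v]$ are polynomials in $x$. By Fatou's lemma, the bound $\sum_{M\ge0}\Pr[N>M]\le b$ extends from $P^\circ$ to its closure $P$. Consequently $\Pr[N>M]\le b/M$ on $P$, and $\E[V]$ is a uniform limit of polynomials. Equation \eqref{eq: unbiased} then extends by continuity.
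\qed

\subsection{Proof of Proposition \ref{prop: ratio}}

Call one of the two coins, chosen uniformly, and repeat until a $1$ is obtained. This takes at most $2/g$ calls on average. The last call is to the $f$-coin with probability $q=f/(f+g)\le1/3$. For $q\in[0,1/3]$, a $2q$-coin can be built from $O(1)$ calls to a $q$-coin on average \cite[theorem 1]{Nacu05}, \cite{Huber16}. Draw $k\ge1$ with probability $2^{-k}$, and return the product of $k$ calls to the $2q$-coin. The result is $1$ with probability $\sum_{k\ge1}q^k=f/g$.
\qed

\subsection{Proof of Proposition \ref{prop: GB}}

Lemma \ref{lem: cone} collects the geometric facts that are needed. Lemma \ref{lem: approx} constructs $G$, and Lemma \ref{lem: proj} gives a random projection on $H$ from which $B$ is built. Both treat the coordinates in order of magnitude, an idea familiar from layered least squares \cite{Vavasis96}.

\begin{lemma}
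\label{lem: cone}
Let $t>0$.
\begin{enumerate}
\item[(a)]
There is $\omega\in C$ with $1\le\omega_i\le Q$ for all $i$.
\item[(b)]
For $y\in C$ there is $[y]_t\in C$ such that $y-[y]_t\in C$, and whose $i$-th entry lies between $\min\{y_i,t\}$ and $\min\{y_i,Qt\}$ for all $i$.
\item[(c)]
If $u\in H$ and $u_i\ge-t$ for all $i$, there is $g\in C$ such that $\|g-u\|\le2Q^2t$, and $g_i=0$ whenever $u_i\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $i$ choose a vertex with a positive $i$-th entry. Add these $m$ vertices and divide by $\sigma$.

(b) By Carath\'eodory's theorem, $y=\sum_v\lambda_vv$ with $\lambda_v\ge0$ and at most $m$ non-zero coefficients. Set $[y]_t=\sum_v\min\{\lambda_v,t/\sigma\}\,v$. The upper bound is clear. The $i$-th entry equals $y_i$ unless some vertex with $v_i\ge\sigma$ has $\lambda_v>t/\sigma$, and in that case it is at least $t$.

(c) By \eqref{eq: cone}, $y=u+t\omega\in C$. Set $g=y-[y]_{2Qt}$. The entries of $g-u=t\omega-[y]_{2Qt}$ lie in $[-2Q^2t,Qt]$. If $u_i\le t$ then $y_i\le2Qt$, so $g_i=0$.
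\end{proof}

\begin{lemma}
\label{lem: approx}
For $\eta\in(0,1)$, a vector $G\in C$ can be generated at average cost $O(Q^{22}\eta^{-6})$, such that $\|G\|\le16Q^3$ and $|\E[G_i]-z_i|\le\eta z_i$ for all $i$.
\end{lemma}

\begin{proof}
Set $\delta=\eta/(240Q^3)$, $k=\lceil m/\delta^4\rceil$, and $t_\ell=2Q^{-\ell}$ for $\ell\ge0$.

\emph{Pilot estimate.} Independently for each $i$, let $T_i$ be the number of calls to a $z_i$-coin up to the $k$-th head, and let $p_i=k/T_i$. The vector $p$ will only be evaluated in part: for $\theta>0$, finding $\max\{p_i,\theta\}$ takes at most $k/\theta$ flips. The variable $z_i/p_i$ has mean $1$ and variance at most $1/k$. Together with the identity $\E[(k-1)(k-2)/((T_i-1)(T_i-2))]=z_i^2$, this gives
\begin{equation}
\label{eq: moments}
\E[(z_i/p_i)^2]\le2,\qquad\E[(p_i/z_i)^2]\le2.
\end{equation}
Call $p$ \emph{good} if $|z_i-p_i|\le\delta p_i$ for all $i$, in which case $z_i/2\le p_i\le2z_i$. By Chebyshev's inequality, $p$ fails to be good with probability at most $m/(k\delta^2)\le\delta^2$.

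\emph{Layers.} For each $\ell$, put $\bar p_i=\max\{p_i,\delta t_\ell\}$. As a function of $\bar p$, choose $y^\ell\in C$ with $|y^\ell_i-\bar p_i|\le\delta(\bar p_i+t_\ell)$ for all $i$, or $y^\ell=0$ if there is no such point. Define
\[
r^\ell=[y^\ell]_{t_\ell},\qquad D^\ell=r^\ell-r^{\ell+1}\in H.
\]
Suppose that $p$ is good. Then $z$ itself satisfies the condition imposed on $y^\ell$, and therefore
\begin{equation}
\label{eq: y z}
|y^\ell_i-z_i|\le2\delta(\bar p_i+t_\ell)\le4\delta(z_i+t_\ell).
\end{equation}
This has two consequences:
\begin{align}
\label{eq: small 1}
z_i\le2t_\ell\quad&\Longrightarrow\quad|y^\ell_i-y^{\ell+1}_i|\le24\delta t_\ell,\\
\label{eq: small 2}
z_i\le t_\ell/2\quad&\Longrightarrow\quad y^\ell_i\le t_\ell\ \text{ and }\ r^\ell_i=y^\ell_i.
\end{align}
If $y^\ell_i\ge t_\ell$, then $r^\ell_i\ge t_\ell=Qt_{\ell+1}\ge r^{\ell+1}_i$. Otherwise $r^\ell_i=y^\ell_i$, and $z_i\le2t_\ell$ by \eqref{eq: y z}, so \eqref{eq: small 1} applies. In both cases $D^\ell_i\ge-24\delta t_\ell$. Moreover, if $z_i\le t_{\ell+1}/2$ then $D^\ell_i\le24\delta t_\ell$, by \eqref{eq: small 1} and \eqref{eq: small 2}. Lemma \ref{lem: cone}(c) with $t=24\delta t_\ell$ thus gives $g^\ell\in C$ with
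\begin{equation}
\label{eq: g D}
\|g^\ell-D^\ell\|\le48Q^2\delta t_\ell,\qquad g^\ell_i=0\ \text{ if }z_i\le t_{\ell+1}/2.
\end{equation}
Since $\|D^\ell\|\le Qt_\ell$, it follows that
\begin{equation}
\label{eq: g check}
\|g^\ell\|\le2Qt_\ell,\qquad g^\ell_i=0\ \text{ if }p_i<t_{\ell+1}/4.
\end{equation}

For arbitrary $p$, define $g^\ell$ by the same rule, but replace it by $0$ if Lemma \ref{lem: cone}(c) does not apply or \eqref{eq: g check} fails. Then \eqref{eq: g check} always holds, and $g^\ell$ is determined by the values $\max\{p_i,\delta t_{\ell+1}\}$.

\emph{Definition and cost of $G$.} Assign each non-zero $g^\ell$ to the index $j$ in its support with the smallest $p_j$, breaking ties by order. Let $\Gamma^j\in C$ be the sum of $g^\ell/p_j$ over the layers that are assigned to $j$ and have $t_\ell\ge\delta p_j$. By \eqref{eq: g check}, these layers have $t_\ell\le4Qp_j$. Summing a geometric series,
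\begin{equation}
\label{eq: Gamma}
\|\Gamma^j\|\le16Q^2,\qquad\Gamma^j_i=0\ \text{ if }p_i<p_j.
\end{equation}
To compute $\Gamma^j$ it suffices to find $p_j$, and then $\max\{p_i,\delta^2p_j/Q\}$ for all $i$. This takes at most $mkQ/(\delta^2p_j)$ flips, a bound whose mean is $mkQ/(\delta^2z_j)$.

Call each $z_j$-coin once. For every $j$ that gives heads, compute $\Gamma^j$ from a new pilot, and let $G$ be the sum of the results. Then $\|G\|\le16Q^3$ and $\E[G]=\sum_jz_j\E[\Gamma^j]$. The average cost is at most $m+m^2kQ/\delta^2=O(Q^{22}\eta^{-6})$.

\emph{Mean of $G$.} By linearity, all the $\Gamma^j$ can now be evaluated on a common pilot $p$. Suppose that $p$ is good, and fix $i$. Let $\ell_0$ be the largest $\ell$ with $z_i\le t_\ell/2$, so that $t_{\ell_0}<2Qz_i$. For $\ell<\ell_0$, $g^\ell_i=0$. By \eqref{eq: small 2}, $\sum_{\ell\ge\ell_0}D^\ell_i=r^{\ell_0}_i=y^{\ell_0}_i$. Hence \eqref{eq: y z} and \eqref{eq: g D} give
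\[
\Bigl|\sum_\ell g^\ell_i-z_i\Bigr|\le(4+8Q+192Q^3)\,\delta z_i.
\]
A layer with $g^\ell_i>0$ that is left out of all the $\Gamma^j$ has $t_\ell<\delta p_i$. Such layers contribute at most $4Q\delta p_i\le8Q\delta z_i$ in total. Thus $\sum_jp_j\Gamma^j_i$ is within $200Q^3\delta z_i\le z_i$ of $z_i$. Replacing each $p_j$ by $z_j$ changes this sum by at most $2\delta z_i$.

For any $p$, \eqref{eq: Gamma} gives $\Gamma^j_i\le16Q^2p_i/p_j$. By \eqref{eq: moments} and independence, $\E[(p_i/p_j)^2]\le4z_i^2/z_j^2$. The Cauchy-Schwarz inequality then shows that the pilots that are not good contribute at most $32Q^3\delta z_i$ to $\E[G_i]$. Altogether,
\[
|\E[G_i]-z_i|\le(232Q^3\delta+2\delta+\delta^2)\,z_i\le\eta z_i.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem: proj}
There is a random $m\times m$ matrix $W$, with columns $W^j\in H$, such that $Wy=y$ for all $y\in H$ and
\begin{equation}
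\label{eq: W}
\|W^j\|\le2Q^4,\qquad\Pr[W^j_i\neq0]\le Q^2z_i/z_j.
\end{equation}
A single column $W^j$ can be generated at average cost at most $Q^3/z_j$.
\end{lemma}

\begin{proof}
Call all the $z_i$-coins in rounds. Let $\cV_t$ be the set of vertices $v$ such that every coin in the support of $v$ has given heads by round $t$. Let $H_t$ be their span, and $I_t$ the set of indices at which all of them vanish. A vertex outside $\cV_t$ has a positive entry in $I_t$. Initially $H_0=\{0\}$, and eventually $H_t=H$. Build an orthonormal basis of $H$ by extending, in each round $t$, the basis of $H_{t-1}$ to one of $H_t$.

Let $q$ be a vector added in round $t$. Consider $y\in H$ with $|y_i|\le1$ for $i\in I_{t-1}$. Adding to $y+\omega$ a large multiple of $\sum_{v\in\cV_{t-1}}v$ gives a non-negative vector, which by \eqref{eq: cone} equals $\sum_v\lambda_vv$ with $\lambda_v\ge0$. Summing its entries over $I_{t-1}$ shows that
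\[
\sum_{v\notin\cV_{t-1}}\lambda_v\le m(1+Q)/\sigma=Q(1+Q).
\]
The vector $q$ is orthogonal to $\cV_{t-1}$, and satisfies $|\ip{q}{v}|\le\sqrt m$ and $|\ip{q}{\omega}|\le Q\sqrt m$. Therefore $|\ip{q}{y}|\le\sqrt m\,(Q^2+2Q)\le2Q^3$. By the Hahn-Banach theorem there is a vector $\alpha(q)$, supported on $I_{t-1}$ and with $\sum_i|\alpha_i(q)|\le2Q^3$, such that $\ip{\alpha(q)}{y}=\ip{q}{y}$ on $H$. It is chosen in round $t$. Define
\[
W^j=\sum_q\alpha_j(q)\,q.
\]
Then $Wy=\sum_q\ip{q}{y}\,q=y$ on $H$, and $\|W^j\|\le2Q^4$.

Let $\tau_j$ be the first round with $j\notin I_t$. Vectors added after $\tau_j$ have $\alpha_j(q)=0$. Hence $W^j$ is known after $m\tau_j$ flips, and $W^j_i\neq0$ requires coin $i$ to have given heads by round $\tau_j$. By Wald's identity the latter has probability at most $z_i\E[\tau_j]$.

It remains to show that $\E[\tau_j]\le Q^2/z_j$. Write $z$ as a non-negative combination of at most $m$ vertices. One of them, $v$, has $v_j>0$ and coefficient at least $z_j/m$. Thus $z_i\ge z_j/Q$ on the support of $v$. The time $\tau_j$ is at most the sum of the waiting times for a head over this support, whose mean is at most $mQ/z_j$.
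\end{proof}

To complete the proof of Proposition \ref{prop: GB}, take $G$ from Lemma \ref{lem: approx} with $\eta=1/(16Q^8)$, and let $y=\E[G]\in H$. The cost of $G$ is $O(Q^{70})$. A copy of $G$ provides a coin with parameter $y_j/(64Q^3)$, and one flip provides a coin with parameter $z_j/(16Q^3)$. Since $y_j\le2z_j$, Proposition \ref{prop: ratio} gives a $y_j/(4z_j)$-coin at cost $O(Q^{73}/z_j)$. Let $\Delta_j$ be $1$ minus four times the average of $\lceil4/\eta^2\rceil$ calls to this coin. Its standard deviation is at most $\eta$, so
\[
\E[\Delta_j]=(z_j-y_j)/z_j,\qquad|\Delta_j|\le3,\qquad\E[|\Delta_j|]\le2\eta.
\]

Call each $z_j$-coin once. For every $j$ that gives heads, generate $\Delta_j$ and $W^j$ independently, and let $B\in H$ be the sum of the products $\Delta_jW^j$. Then
\[
\E[B]=\sum_j(z_j-y_j)\E[W^j]=\E[W(z-y)]=z-y.
\]
From \eqref{eq: W}, $\|B\|\le6Q^5$, $\Pr[B_i\neq0]\le Q^3z_i$, and $\E[|B_i|]\le4\eta Q^7z_i=z_i/(4Q)$. The average cost is $O(m\eta^{-2}Q^{73})=O(Q^{90})$.
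\qed

\subsection{Proof of Theorem \ref{teo: uniform}}

By Proposition \ref{prop: boundary} it suffices to consider $x\in P^\circ$. From \eqref{eq: GB},
\[
\Lambda\pi_i\ge\Lambda\E[A_i]=\E[G_i]\ge z_i/2,
\]
and so $\rho_i\le1/2$. The number $\rho_i$ is the ratio of $\E[B_i^-]/(6Q^5)$ to $16\pi_i/(3Q^3)$. Coins with these two parameters are obtained from a copy of $B$ and a copy of $A$ respectively. Proposition \ref{prop: ratio} thus gives a $\rho_i$-coin at cost $O(Q^{93}/\pi_i)$.

The vector $B'$ is in $H$, and it is non-negative because $A^{(i)}_i\ge\sigma$. Hence $B'\in C$. Also $\|B'\|\le6Q^5(1+Q)\le9Q^6$, so the mass of $Z=\Lambda A'+B'$ is at most $22Q^6$, as the rounding requires. Let $a^i=\E[A\mid A_i>0]$. Then
\[
\E[B']=\E[B]+\sum_i\frac{\E[B_i^-]}{\sigma}\,a^i,\qquad
\Lambda\E[A']=\E[G]-\sum_i\frac{\Lambda\pi_i\rho_i}{m}\,a^i.
\]
The two sums coincide by \eqref{eq: rho}, and therefore $\E[Z]=z$. Since $\mu(z)=1$, each pass through Algorithm \ref{algo: uniform} produces a vertex with probability $1/(22Q^6)$, and the conditional mean of that vertex is $z$.

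Step \ref{step: borrow} uses one copy of $B$ and, on average, $\sum_i\Pr[B_i<0]/\pi_i=O(Q^7)$ copies of $A$. Step \ref{step: repay} calls the $\rho_i$-coin with probability $\pi_i/m$. A pass thus costs $O(Q^{93})$, and the whole algorithm $O(Q^{99})$.
\qed

\subsection{Proof of Proposition \ref{prop: tail}}

Let $t=1/(2bM)$ and $x=(1-t,1,t,0)$. By \eqref{eq: unbiased}, the output is $v=(0,1,1,0)$ with probability $t$, and $(1,1,0,0)$ otherwise. Call a flip \emph{rare} if its result differs from the corresponding entry of $(1,1,0,0)$.

A run whose rare flips all come from coin $1$ is also possible at $(1-t,1,0,t)$. A run whose rare flips all come from coin $3$ is also possible at $(1,1-t,t,0)$. At these two points $v$ has probability $0$. Thus the output $v$ requires at least two rare flips.

Each flip is rare with conditional probability at most $t$. A first rare flip therefore occurs with probability at most $tb$. Given this, another one occurs among the first $M$ flips with probability at most $tM$. Hence $t\le\Pr[N>M]+t^2bM$, which gives $\Pr[N>M]\ge t/2$.
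\qed

\subsection{Proof of Theorem \ref{teo: flows}}

Again it suffices to consider $x\in P^\circ$. Let $\kappa=\nu+2\le2n+2$.

\begin{lemma}
\label{lem: start}
Step \ref{step: start} of Algorithm \ref{algo: flows} takes at most $\kappa$ rounds on average. The mean $y$ of the resulting vertex satisfies $y_e\le\kappa x_e$ and $1-y_e\le\kappa(1-x_e)$.
\end{lemma}

\begin{proof}
Bound the flow on each edge between the smallest and the largest values shown by its coin. By Hoffman's circulation theorem \cite[chapter 11]{Schrijver03}, an integer flow within these bounds exists if the following holds for each set $U$ of nodes: the sum of the upper bounds on edges leaving $U$, minus the sum of the lower bounds on edges entering $U$, is at least the prescribed net outflow of $U$.

In one round, count the heads on edges leaving $U$ and the tails on edges entering $U$. This is a sum of independent Bernoulli variables with an integer mean, so it is at least its mean with probability at least $1/2$ \cite{Jogdeo68}. Once that has happened, the condition for $U$ holds. The probability of needing more than $T$ rounds is thus at most $2^{\nu-T}$, which gives the first claim.

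The event $v_e=1$ requires a head of coin $e$, and the average number of such heads is at most $\kappa x_e$. The same argument applies to tails.
\end{proof}

\begin{lemma}
\label{lem: cycle}
Starting from a vertex $v$, one repetition of step \ref{step: cycle} uses at most $\nu+1$ flips on average, and produces a vertex with mean $v+(x-v)/n$.
\end{lemma}

\begin{proof}
The weights $f_e$ are positive and form a circulation on the residual graph. Each component is therefore strongly connected, and the total outgoing weight $f(u)$ of node $u$ defines a stationary measure for the walk. Complementing $v$ on a directed cycle preserves all net outflows.

Within a component, give each subgraph the product of the weights of its edges. Let $Z_u$ be the total weight of the spanning arborescences directed towards $u$. The Markov chain tree theorem states that the stationary measure is proportional to $Z_uf(u)$, so $Z_u$ has the same value $Z$ for all $u$. By Wilson's theorem, the loop-erased walk from a node to $u$ is distributed as the path from that node to $u$ in an arborescence drawn according to its weight. Both results can be found in \cite{Propp98}.

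Adding $e$ to an arborescence directed towards the tail of $e$ gives a spanning subgraph with one outgoing edge at each node and a single cycle, which contains $e$. This correspondence is a bijection. Let $w_\gamma$ be the total weight of such subgraphs with cycle $\gamma$, divided by $Z$. Then, if $e$ is the chosen edge, each cycle $\gamma\ni e$ is formed with probability $w_\gamma$. Summing over $\gamma$ gives $\sum_{\gamma\ni e}w_\gamma=f_e$. A cycle $\gamma$ can be formed from any of its $|\gamma|$ edges, so it is complemented with probability $w_\gamma/n$. Hence $v_e$ changes with probability $f_e/n$, which gives the stated mean.

A step of the walk from a node $u'$ with $\deg(u')$ outgoing edges costs $\deg(u')/f(u')$ flips on average. With probability $f(u)/n$, the repetition performs an excursion from $u$ back to $u$. Such an excursion visits $u'$ on average $f(u')/f(u)$ times. The average cost is thus at most $1+\sum_u\sum_{u'}\deg(u')/n=1+\nu$.
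\end{proof}

By these lemmas, Algorithm \ref{algo: flows} costs at most $n\kappa+t(\nu+1)$, and its output has mean
\[
F(x)=x+\eta(y-x),\qquad\eta=(1-1/n)^t.
\]
Define $R(x)=x+3\eta(x-y)\in K$, so that
\begin{equation}
\label{eq: recursion}
x=\tfrac34F(x)+\tfrac14R(x).
\end{equation}
If $6\kappa\eta\le1$, Lemma \ref{lem: start} implies that $R(x)\in P^\circ$.

A coin for the entry $e$ of $R(x)$ is obtained as follows. Flip coin $e$. Change a head into a tail with probability $3\eta(1-x_e)y_e/x_e$, and a tail into a head with probability $3\eta x_e(1-y_e)/(1-x_e)$. The first of these probabilities is the product of
\[
6\kappa\eta,\qquad1-x_e,\qquad\frac{y_e/(2\kappa)}{x_e}.
\]
The three factors are tested in this order, stopping at the first failure. By Lemma \ref{lem: start} and Proposition \ref{prop: ratio}, the last test costs $O(n\kappa/x_e)$, and it is reached with probability at most $6\kappa\eta x_e$. The second probability is handled symmetrically. The new coin thus costs $1+O(\eta n\kappa^2)$ flips. A value $t=O(n\log(2n))$, independent of $x$, makes this at most $2$ and ensures that $6\kappa\eta\le1$.

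By induction, a coin for any entry of the $j$-th iterate $R^j(x)$ costs at most $2^j$ flips. The factory draws $j\ge0$ with probability $(3/4)4^{-j}$, and runs Algorithm \ref{algo: flows} on the coins for $R^j(x)$. Iterating \eqref{eq: recursion} shows that its output has mean $x$. Its average cost is at most
\[
\bigl(n\kappa+t(\nu+1)\bigr)\sum_{j\ge0}\tfrac34\,4^{-j}\,2^j=O(n\nu\log(2n)).
\]
\qed

\end{document}
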